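\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calT}{\mathcal T}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\su}{supp}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\dist}{dist}
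\numberwithin{equation}{section}

\begin{document}

\title[Spectral trees of higher Heun operators]
{The spectral tree conjecture for higher Heun operators of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Shapiro's spectral tree conjecture for higher Heun operators of all sufficiently large orders. If the leading coefficient $Q$ has simple zeros, placed arbitrarily in the plane, then the zeros of the Van Vleck polynomials accumulate on a finite tree with analytic edges, and their limiting distribution is a mother body supported on the whole tree. The leaves are zeros of $Q$, and generically every zero is a leaf. We describe the tree and the distribution in terms of shortest paths in a family of flat metrics.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A {\em higher Heun operator} of order $k\ge2$ is an operator
\begin{equation*}
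\dd=\sum_{i=1}^{k}Q_i(z)\frac{d^i}{dz^i},
\end{equation*}
where $Q_i\in\bC[z]$, $\deg Q_i\le i+1$, and $Q:=Q_k$ is monic of degree $k+1$. These are the non-degenerate higher Lam\'e operators of Fuchs index one. The Heine-Stieltjes problem asks for the linear polynomials $V$ such that $\dd S+VS=0$ for some polynomial $S$ of given degree $n$. One calls $V$ a {\em Van Vleck polynomial} and $S$ a {\em Heine-Stieltjes polynomial}. For large $n$ there are $n+1$ Van Vleck polynomials, counted with multiplicity \cite{S1}. The monic polynomial $Sp_n$ of degree $n+1$ vanishing at their zeros is the $n$-th {\em spectral polynomial}.

The zeros of $Sp_n$ approach the convex hull of the zero set $\calZ(Q)$ as $n\to\infty$ \cite{S1}. For two-term operators with positive residues, Borcea \cite{Bo} obtained a finer constraint: together with the zeros of the Heine-Stieltjes polynomials they are dominated by $\calZ(Q)$ in the Choquet order. Their actual limiting position is known in two situations. For $k=2$ they fill three arcs joining the zeros of $Q$ to a common point. This was conjectured in \cite{ST} and proved by Mart\'inez-Finkelshtein and Rakhmanov \cite{MR} and by Shapiro, Takemura and Tater \cite{STT}. If the zeros of $Q$ are collinear, there is a limiting distribution on a segment; see \cite{BS} for $k=2$ and \cite{S2} for all $k$.

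For general $Q$, Shapiro \cite{S2} recently computed the limit of the logarithmic potentials outside the convex hull. His {\em spectral tree conjecture} \cite[Conjecture 1]{S2} predicts what happens inside when $Q$ has simple zeros. The root-counting measures of $Sp_n$ should converge to a measure that depends only on $Q$ and is supported on a finite tree whose leaves are the zeros of $Q$. The limit is then a {\em mother body}, that is, a positive measure with one-dimensional support generating the exterior potential. As far as we know, this has not been proved for any $k\ge3$.

In this paper we prove the conjecture for all $k\ge k_0$, where $k_0$ is an absolute constant (Theorem~\ref{t-main}). The assertion that every zero is a leaf needs a genericity assumption, and the rest needs none. We have not computed $k_0$, and the orders $3\le k<k_0$ remain open.

The tree consists of the points $t$ that are joined to infinity by more than one shortest path in the flat metric $|(z-t)/Q(z)|^{1/k}|dz|$. It resembles a cut locus, but the metric moves with $t$, and the difficulty is to exclude cycles. We do this by showing that certain periods are in convex position (Theorem~\ref{t-conv}). That in turn rests on a bound for the bending of shortest paths which is uniform in $Q$ (Lemma~\ref{l-int}). Flat coordinates were brought into this subject by Bergkvist and Rullg\aa rd \cite{BR} and Holst and Shapiro \cite{HS}, and a description of the tree through periods was proposed in \cite{S2}.

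In \S\ref{s2} we define the metrics and recall three known theorems. The results are stated and proved in \S\ref{s3}, and \S\ref{s4} contains some open problems.

\section{Flat Metrics and Rays}\label{s2}

From now on $Q$ has simple zeros and $\eps=1/k$. For $t\in\bC$ put
$$\om_t=\Big(\frac{z-t}{Q(z)}\Big)^{\eps}dz .$$
The metric $ds=|\om_t|$ is complete and flat. It has cone angle $2\pi(1+\eps)$ at $t$ and $2\pi(1-\eps)$ at the zeros of $Q$, which we call {\em poles}. (If $Q(t)=0$, then $t$ is a regular point.) A direction is {\em horizontal} if $\om_t^k>0$ on it. Consecutive horizontal directions at a point form the angle $2\pi\eps$. Near infinity $\om_t$ has a primitive $W=\log z+O(1/z)$, which is an isometry onto a half-cylinder in $\bC/2\pi i\bZ$.

\begin{definition}\label{d-1}
For large $L$ set $u_t(z)=L-\dist(z,\{\re W=L\})$; this does not depend on $L$. A {\em ray} from $z$ is a unit speed path $\ga:[0,\infty)\to\bC$ with $\ga(0)=z$ and $u_t(\ga(s))=u_t(z)+s$. Finally, put $h(t)=u_t(t)$ and
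$$\calT_Q=\calZ(Q)\cup\{t:\text{there are at least two rays from $t$ in the metric }|\om_t|\}.$$
\end{definition}

We use the following standard properties of shortest paths.
\begin{itemize}
\item[(R1)] The function $u_t(z)$ is continuous in $(t,z)$. There is a ray from every point, and limits of rays are rays, also when $t$ varies.
\item[(R2)] A ray is straight at regular points and does not pass through a pole. If it passes through $t$, it leaves an angle $\ge\pi$ on both sides. Rays are horizontal near infinity, so rays from $t$ are horizontal throughout.
\item[(R3)] Two rays from one point, neither passing through $t$, divide $\bC$ into two {\em sectors}. By the Gauss-Bonnet formula, a sector whose interior contains $N$ poles and not $t$ has the angle $2\pi N\eps$ at its vertex. In particular $N\ge1$.
\end{itemize}

Let $Q(t_0)\ne0$ and let $\ga$ be a ray from $t_0$. For $t$ near $t_0$ it deforms into a horizontal half-line from $t$. Continuing $W$ back along this half-line to $t$ gives a holomorphic function $W_\ga(t)$, defined modulo $2\pi i$, with
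\begin{equation}\label{e-der}
W_\ga'(t_0)=\eps\int_\ga\frac{ds}{z-t_0}.
\end{equation}
The half-line reaches $\{\re W=L\}$ after the length $L-\re W_\ga(t)$. By (R1) and (R2) every ray from $t$ is one of these half-lines. Thus
\begin{equation}\label{e-max}
h(t)=\max_\ga\re W_\ga(t)\quad\text{near }t_0,
\end{equation}
and the rays from $t$ correspond to the maximizing $\ga$. In particular $\calT_Q$ is closed, and $h$ is subharmonic in $\bC$ and harmonic off $\calT_Q$.

Write $\calC_\mu$ and $U^\mu$ for the Cauchy transform and the logarithmic potential $\int\log|z-w|\,d\mu(w)$ of a measure $\mu$, and $\mu_{_P}$ for the root-counting measure of a polynomial $P$.

\begin{theorem}[{\cite[Corollary 1]{BR}}]\label{t-br}
A subharmonic function on a convex plane domain whose gradient lies a.e.~in a finite set is the maximum of finitely many affine functions.
\end{theorem}

\begin{theorem}[\cite{HS,S1}]\label{t-hs}
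For every neighbourhood of $\co(\calZ(Q))$ and all large $n$, the zeros of $Sp_n$ and of the Heine-Stieltjes polynomials of degree $n$ lie in that neighbourhood. If zeros $t_n$ of $Sp_n$ tend to $t$ along a subsequence, then the root-counting measures of the corresponding Heine-Stieltjes polynomials converge to a probability measure $\mu$ with
\begin{equation}\label{e-alg}
\calC_\mu(z)^k=\frac{z-t}{Q(z)}\quad\text{a.e.}
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{S2}}]\label{t-sh}
Translate so that $Q(0)=0$. For large $|t|$ and $0\le\tau<1$ let $z(t,\tau)\sim t/(1-\tau^k)$ solve $z^k(z-t)=\tau^kQ(z)$. Then
$$\lim_{n\to\infty}\frac{Sp_n'(t)}{(n+1)Sp_n(t)}=\int_0^1\frac{\partial}{\partial t}\log z(t,\tau)\,d\tau .$$
\end{theorem}

In \cite{S2} the last formula is written in terms of $(1-\tau^k)z(t,\tau)$.

\section{Main Results and Proofs}\label{s3}

\subsection{The spectral tree}

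Our main result is the following.

\begin{theorem}\label{t-main}
There is an absolute constant $k_0$ such that the following holds for every higher Heun operator of order $k\ge k_0$ whose leading coefficient $Q$ has simple zeros.
\begin{itemize}
\item[(i)] $\calT_Q$ is a finite tree with analytic open edges, and $\calZ(Q)\subset\calT_Q\subset\co(\calZ(Q))$.
\item[(ii)] The measures $\mu_{_{Sp_n}}$ converge weak-$^*$ to $\si_{_Q}:=\frac1{2\pi}\Delta h$, and $\su\si_{_Q}=\calT_Q$. The zero sets of $Sp_n$ converge to $\calT_Q$ in the Hausdorff metric.
\item[(iii)] Every leaf of $\calT_Q$ is a zero of $Q$. A zero $\ze$ is a leaf if there is only one ray from $\ze$ in the metric $|\om_\ze|$. For $Q$ in an open set of full measure this is the case for all zeros.
\end{itemize}
\end{theorem}

\begin{remark}
By (i) and (ii), $\si_{_Q}$ is a mother body for the exterior potential of \cite{S2}. Some restriction in (iii) is necessary, since $\calT_Q$ is a segment when the zeros of $Q$ are collinear. On an edge with rays $\ga,\tilde\ga$, formulas \eqref{e-der} and \eqref{e-max} give
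$$d\si_{_Q}(t)=\frac1{2\pi k}\left|\int_\ga\frac{ds}{z-t}-\int_{\tilde\ga}\frac{ds}{z-t}\right||dt| .$$
\end{remark}

For $t\in\calT_Q\setminus\calZ(Q)$ put $\mu_t=\frac1{2\pi}\Delta u_t$. We can now identify the terms in the averaged form of Borcea's relation.

\begin{corollary}\label{cor-1}
In the situation of Theorem~\ref{t-main}, the mean of the root-counting measures of all Heine-Stieltjes polynomials of degree $n$ tends to $\int\mu_t\,d\si_{_Q}(t)$, and
$$\frac1{k+1}\,\si_{_Q}+\frac k{k+1}\int\mu_t\,d\si_{_Q}(t)\prec\mu_{_Q}$$
in the Choquet order.
\end{corollary}

\subsection{Convex position of the periods}

The tree property comes from the next theorem. It says that each $W_\ga'(t)$ is a vertex of the convex hull of all these numbers and $0$.

\begin{theorem}\label{t-conv}
Let $k\ge k_0$, let $t\in\calT_Q\setminus\calZ(Q)$ and let $\ga$ be a ray from $t$. There is $v\in\bC$ with $|v|=1$ such that
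$$\re\big(vW_\ga'(t)\big)>\max\big\{0,\re\big(vW_{\tilde\ga}'(t)\big)\big\}$$
for every other ray $\tilde\ga$ from $t$.
\end{theorem}

\subsection{Proofs}

We first connect $\calT_Q$ with the spectral problem.

\begin{lemma}\label{l-crit}
Let $k\ge2$ and $Q(t)\ne0$. A compactly supported probability measure $\mu$ satisfying \eqref{e-alg} exists if and only if $t\in\calT_Q$. In that case $U^\mu=u_t$.
\end{lemma}

\begin{proof}
Suppose $\mu$ exists. Then $U=U^\mu$ is $1$-Lipschitz for $ds$ and equals $\re W$ near infinity, so $U\ge u_t$. Take flat polar coordinates $(\rho,\theta)$ at any point $z$, and apply Theorem~\ref{t-br} in sectors of angle less than $\pi$. For small $\rho$ we get $U=U(z)+\rho\phi(\theta)$, where $\phi$ is locally a maximum of finitely many functions $\cos(\theta-\theta_i)$. At a local maximum of $\phi$ each active cosine is maximal, so $\phi=1$ there.

Hence $U$ increases at unit rate in some direction from every point. On the compact set $\{w:U(w)=U(z)+\dist(z,w)\le L\}$ the maximum of $U$ must therefore be $L$. This gives $U\le u_t$, and the directions with $\phi=1$ are the directions of rays. The function $\arccos\phi$ has slopes $\pm1$, is at most $\pi$ and vanishes at its local minima. So its consecutive zeros are at most $2\pi$ apart. The angle at $t$ exceeds $2\pi$, and thus $t\in\calT_Q$.

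Conversely, let $t\in\calT_Q$. A ray passing through $t$ can be continued along any ray from $t$. By (R2) this forces exactly two rays from $t$, at the angle $2\pi\eps$, continuing the incoming segment straight on the left and on the right side respectively. Thus all rays are horizontal, and $(2\partial u_t/\partial z)^k=(z-t)/Q$ a.e.

Let $z$ be regular and let $w$ be a flat coordinate centred at $z$ in which a ray from $z$ starts along the positive axis. This ray can be translated slightly to either side; if it meets $t$, we use its left or right continuation accordingly. Hence $u_t\ge u_t(z)+\re w$ near $z$. So $u_t$ is subharmonic off a finite set and, being continuous, everywhere. Now take $\mu=\frac1{2\pi}\Delta u_t$.
\end{proof}

The proof also shows that near any of its points, $\su\mu$ consists of the segments bisecting those angles between consecutive rays that are less than $2\pi$.

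\subsubsection*{Normalization}
Fix $t$ and $\ga$ as in Theorem~\ref{t-conv}. After a Euclidean motion and a rescaling of the metric we may assume that $t=0$, that $\ga$ starts along the positive axis, and that
$$\om=z^\eps\prod_{\ze\in\calZ(Q)}(1-z/\ze)^{-\eps}dz$$
is positive along $\ga$. Let $u$ be the rescaled function $u_t$, shifted so that $u(\ga(s))=s$. It is subharmonic and $u(z)\le\dist(0,z)$. Put $\mu=\frac1{2\pi}\Delta u$, $M(r)=\max_{|z|\le r}u$, and $d\nu=ds/|\ga(s)|$. Until the end of the proof of Theorem~\ref{t-conv}, $k$ is large, and $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$ and are uniform in all other data.

We write $r=e^x$ and $y=r/|\ze|$, and denote by $\av\cdot$ the mean over the $k+1$ poles $\ze$. Define
$$m(x)=\av{\mathbf 1_{y\ge1}},\qquad g(x)=r^\eps e^{-(1+\eps)\av{\log^+y}},\qquad F=\int_{-\infty}^\infty g\,dx .$$
Then $g'/g=\eps-(1+\eps)m$. So $rg$ is nondecreasing, $g$ is nonincreasing where $m>0$, and
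\begin{equation}\label{e-g}
g(x)\le\eps\int_{-\infty}^xg,\qquad g(x)\le(1+\eps)\int_x^\infty mg,\qquad\int_{-\infty}^\infty mg\le\eps F .
\end{equation}

Set $\ka=0.282$. For $0\le y\le1$ let $\alpha(y)=\frac2\pi\arcsin\frac y{2-y}$, and let $\chi$ be piecewise linear with nodes $(0,0)$, $(0.6,\ka)$, $(1,1)$. For $y\ge1$ let $\alpha=\chi=1$. Both functions are convex on $[0,1]$ and $\alpha(0.6)<\ka$. Hence $\alpha\le\chi$ and $\min(1,y)\le0.6\chi(y)/\ka$. Put
$$B(x)=\av{\alpha(y)},\qquad A(x)=\av{\chi(y)},$$
so that $m\le B\le A$. Define $r_0=e^{x_0}$ by $A(x_0)=\ka$, and put $g_0=g(x_0)$. Finally, let
$$\delta=\frac{\sqrt3}2,\qquad P(y)=\frac1\delta\arcsin\min\Big(1,\frac\delta{|1-y|}\Big).$$
Note that $\max(1,y)P(y)\le4$.

\begin{lemma}\label{l-len}
For $x\le x_0$ and $0<R\le1$ one has
\begin{gather}
|\om/dz|\ge g(x)R^\eps e^{-0.6(1+\eps)RA(x)/\ka}\quad\text{on }|z|=rR,\label{e-low}\\
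M(r)\le1.7^{A(x)/\ka}\,rg(x).\label{e-up}
\end{gather}
For all $r$ one has $|\om/dz|\ge g/4$ on $|z|=r$, and
\begin{equation}\label{e-avg}
M(r)\le(1+o(1))\int_0^r\hat g\,dr,\qquad\text{where }\hat g=r^\eps e^{(1+\eps)\av{\log P(y)}}=O(g).
\end{equation}
\end{lemma}

\begin{proof}
The lower bounds follow from $1+yR\le\max(1,y)(1+R\min(1,y))$. Integrating along radii gives
$$\frac{M(r)}{rg}\le\int_0^1e^{(1+\eps)\av{\log f_y(R)}}dR,\qquad f_y(R)=\frac{\max(1,y)}{|1-yR|}.$$
Since $\log f_y$ is convex in $y\in[0,1]$, we may move the weight of each $y<1$ to the two adjacent nodes of $\chi$, keeping $A$ fixed. Now apply H\"older's inequality with weights $\chi(y)/((k+1)\ka)$, whose sum is $A/\ka\le1$. This gives \eqref{e-up}, because $\int_0^1f_{0.6}<1.53$ and, for $y\ge1$,
$$\int_0^1f_y^\ka\,dR=\frac{1+(y-1)^{1-\ka}}{(1-\ka)y^{1-\ka}}\le\frac{2^\ka}{1-\ka}<1.694 .$$

For \eqref{e-avg} let $\varpi$ be the probability measure on $|w-1|<\delta$ with density proportional to $(\delta^2-|w-1|^2)^{-1/2}$. The classical formula for the potential of a charged conducting disc gives $\int|w-a|^{-1}d\varpi(w)\le P(|a|)$. Hence $\int|w-a|^{-1-\eps}d\varpi\le(1+o(1))P(|a|)^{1+\eps}$, uniformly in $a$. By subharmonicity $u(z)\le\int\dist(0,z/w)\,d\varpi(w)$. If $\theta=\arg z$, then
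$$\dist(0,z/w)\le\int_0^{|z|}r^\eps\prod_\ze|w-re^{i\theta}/\ze|^{-\eps}dr,$$
and H\"older's inequality in $w$ completes the proof.
\end{proof}

Let $s_0$ be the first time at which $|\ga|=r_0$. Let $\Theta_\pm(s)$ be the maximum of $\pm\arg\ga'$ on $[0,s]$, and put $\Theta=\Theta_++\Theta_-$. The next argument is a variant of Radon's angle inequality, familiar from the theory of subharmonic metrics \cite{Re}.

\begin{lemma}\label{l-bend}
On $[0,s_0]$ the modulus $r=|\ga(s)|$ increases, and
$$-\Theta_-\le\arg\ga\le\Theta_+,\qquad\Theta<\pi/2,\qquad\sin\Theta\le B(x)/\ka .$$
\end{lemma}

\begin{proof}
As long as $\Theta<\pi/2$, the directions of all chords of $\ga[0,s]$ lie in $[-\Theta_-,\Theta_+]$. So $r$ increases, and the arc lies in the disc with diameter $[0,\ga(s)]$. From a pole with $y<1$ this disc is seen under an angle at most $\pi\alpha(y)$. At any pole $\ze$, the arc misses one of the two opposite open cones of angle $\pi-\Theta$ that contain no chord direction. Hence $\arg(\ga-\ze)$ oscillates by at most $\pi+\Theta$.

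Since $\om>0$ on $\ga$, the sum $\arg\ga'+\eps\arg\ga-\eps\sum_\ze\arg(\ga-\ze)$ is constant. Therefore $\Theta\le\eps\Theta+(1+\eps)(\pi B+\Theta m)$, which gives $\Theta\le(1+o(1))\pi B/(1-B)$. This is less than $1.3$ for $B\le\ka$, so by continuity it holds up to $s_0$. Finally, with $\vartheta=\pi B/(1-B)$,
$$\frac{\sin\vartheta}B=(\pi+\vartheta)\frac{\sin\vartheta}\vartheta\le(\pi+\vartheta)e^{-\vartheta^2/6}<3.544<\frac1\ka .\qedhere$$
\end{proof}

We need one numerical inequality. For $|c|<1$ put
$$J(y,c)=\int_0^\infty\min(1,R)R^{-c}P(yR)\frac{dR}R,$$
which is convex in $c$, and set
$$j(y)=\max(1,y)J(y,\ka-\chi(y)),\qquad\xi(y)=1.261\min(1,y)-0.35\chi(y)/\ka .$$

\begin{lemma}\label{l-num}
One has $j+\xi\le6.24$ for $y<1$ and $j+\xi\le6.31$ for $y\ge1$.
\end{lemma}

\begin{proof}
Let $Y_\pm=1\pm\delta$, $\la=P(0)=2\pi/\sqrt{27}$ and $\Lambda=\pi/\sqrt3$. The function $P$ is convex on $[0,Y_-]$ with $P'(0)=2$, and equals its maximum $\Lambda$ on $[Y_-,Y_+]$. Elementary integration gives
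$$\int_0^{Y_-}(P-\la)\,dY<0.0258,\qquad\int_{Y_+}^\infty\Big(P-\frac1{Y-1}\Big)dY=1+\log2-\frac\pi2<0.1224 .$$
As $(P-\la)/Y$ increases on $[0,Y_-]$, Chebyshev's inequality gives
$$\int_0^{Y_-}\frac{P-\la}{Y^{c+1}}dY\le\frac{0.0516}{(1-c)Y_-^{c+1}},$$
which is less than $0.946$ and $0.386$ for $c=\ka$ and $c=0$. Also
$$\int_{Y_+}^\infty\frac P{Y^{c+1}}dY\le Y_+^{-c-1}\Big(0.1224+\sum_{n\ge0}\frac{Y_+^{-n}}{n+c+1}\Big),$$
which is less than $0.580$, $0.834$ and $3.602$ for $c=\ka$, $0$ and $\ka-1$. Let $P_1$ be the least nonincreasing majorant of $P$. We obtain
\begin{align*}
\int_0^\infty(P-\la)Y^{-\ka-1}dY&<0.946+1.982+0.580-3.596<0,\\
\int_0^\infty(P-\la\mathbf 1_{Y<1})Y^{-1}dY&<0.386+1.216+1.132+0.834<3.57,\\
\int_0^\infty P_1Y^{-\ka}dY&<3.954+3.602<7.56 .
\end{align*}

{\em The case $y\ge1$.} Replace $P$ by $P_1$ in $yJ(y,\ka-1)$. For $y\le Y_+$ the result equals $y^\ka\int P_1Y^{-\ka}dY-\Lambda y/((1-\ka)(2-\ka))$, and it decreases at $y=Y_+$. As a function of $\log y$ it is the convolution of a log-concave function with the unimodal function $YP_1(Y)$, so it is unimodal \cite{I}. Since $7.56y^\ka-1.47y$ is at most $6.29$, and at most $6.09$ for $y\le1$, we get
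\begin{equation}\label{e-in}
yJ(y,\ka-1)\le6.29\ \text{ for all }y,\qquad yJ(y,\ka-1)\le6.09\ \text{ for }y\le1.
\end{equation}
For $y\ge1$ we have $\xi<0.02$, and the claim follows.

{\em The case $y\le0.6$.} Put $y_*=\min(y,0.3)$. Then $P(yR)-\la\ge2Ry_*$ for $R\le1$, so $\int_0^1(1-R)R^{-c-1}(P(yR)-\la)\,dR\ge y_*$ for $c\ge0$. The first two of the three estimates above now give
$$J(y,\ka)\le\frac\la{\ka(1-\ka)}-y_*\le5.973-y_*,\qquad J(y,0)\le1.21\log\frac1y+4.78-y_* .$$
Combining these with weights $1-y/0.6$ and $y/0.6$, and using $\xi\le0.68y$, we find
$$j+\xi\le5.973+y\Big(2.02\log\frac1y-1.3\Big)-y_*<6.22 .$$

{\em The case $y=1-0.4\tau$, $0\le\tau\le1$.} Here $\xi\le0.02+0.39\tau$ and
$$J(y,0)\le\Lambda+\Lambda\log(Y_+/y)+0.834\le3.78+0.93\tau .$$
Also $(1-\tau)/y\le1-0.6\tau-0.24\tau^2$. By convexity and \eqref{e-in},
$$j+\xi\le\tau J(y,0)+6.09\,\frac{1-\tau}y+\xi\le6.11+0.52\tau-0.53\tau^2<6.24 .\qedhere$$
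\end{proof}

The following is our main estimate. What matters is that $6.26<2\pi$.

\begin{lemma}\label{l-int}
$\displaystyle I:=\int_0^{s_0}\sin\Theta\,d\nu+\int_{s_0}^\infty d\nu\le(6.26+o(1))\,\eps F$.
\end{lemma}

\begin{proof}
Let $rq_1$ and $rq_2$ be the flat lengths of the parts of $\ga[0,s_0]$ and $\ga[s_0,\infty)$ in $|z|\le r$. Then $q_1+q_2\le M/r$. By convexity of $\alpha$, the function $D=m-B+B'$ is nonnegative. Lemma~\ref{l-bend} and integration by parts give $I\le I_1+I_2-I_3+I_4$, where
\begin{gather*}
I_1=\frac1\ka\int_{-\infty}^{x_0}mq_1\,dx,\qquad I_2=\int_{-\infty}^{x_0}q_2\,dx,\qquad I_4=\int_{x_0}^\infty\frac Mr\,dx,\\
I_3=\frac1\ka\int_{-\infty}^{x_0}Dq_1\,dx+\Big(1-\frac{B(x_0)}\ka\Big)q_1(x_0).
\end{gather*}
By \eqref{e-up}, $I_1\le6.03\int_{-\infty}^{x_0}mg$. In the rest of the proof $R=r/r_0$ and $y=r_0/|\ze|$.

By \eqref{e-low}, $q_1\ge0.75g$ for $x\le x_0$, and in particular $s_0\ge0.75r_0g_0$. For $R\le1$, \eqref{e-up} gives $M(r)\le1.7R^{1-\ka}r_0g_0$, so $q_2=0$ for $R\le0.3$. For $R>0.3$, returning from $|z|=r_0$ to $|z|=r$ takes a length at least $0.54(1-R)r_0g_0$, again by \eqref{e-low}. Therefore
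$$I_2\le g_0\int_0^1\big(1.7R^{1-\ka}-1.29+0.54R\big)_+\frac{dR}{R^2}\le0.4g_0 .$$
(The integrand vanishes for $R\le0.493$, and the integral is $0.38\ldots$)

Next, $\int_0^1\alpha(Y)\,dY/Y=4G/\pi-\log2<0.474$, where $G$ is Catalan's constant. By convexity,
$$\int_{-\infty}^{x_0}D\,dx\ge B(x_0)-0.474\av{\min(1,y)}.$$
The contribution of a pole $\ze$ to $D$ lives on $x\le x_*:=\min(x_0,\log|\ze|)$ and decays exponentially as $x\to-\infty$. On that half-line $g(x)\ge e^{\eps(x-x_*)}g_0$. Hence
$$I_3\ge\big(0.75-1.261\av{\min(1,y)}-o(1)\big)g_0 .$$

Finally, put $H(R)=\exp\av{\log(\max(1,y)P(yR))}$. By \eqref{e-avg},
$$I_4\le(1+o(1))\,g_0\int_0^\infty\min(1,R)\,H\,(RH)^\eps\,\frac{dR}R .$$
We have $RH\le4\max(1,R)$. Also $H=O(R^{-\ka/2})$ for $R\ge1$, since a fraction at least $\ka/2$ of the poles have $y\ge0.3$. So the factor $(RH)^\eps$ can be dropped at the cost $o(g_0)$. As $\av{\chi(y)}=\ka$, we may write
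$$H(R)=\exp\big\langle\log\big(\max(1,y)R^{\chi(y)-\ka}P(yR)\big)\big\rangle .$$
The arithmetic-geometric mean inequality gives $I_4\le(\av j+o(1))g_0$.

Thus $I_2-I_3+I_4\le(\av{j+\xi}+o(1))g_0$. By Lemma~\ref{l-num}, $\av{j+\xi}\le6.24+0.07\ka<6.26$. Now apply \eqref{e-g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-conv}]
Put $p_\ga=\int_\ga ds/z$, which is a positive multiple of $W_\ga'$; the factor is the same for all rays.

{\em Step 1: the leading term.} Let $\eta=\eta_k$ satisfy $\eta\to0$ and $\eps/\eta\to0$. Define $r_1=e^{x_1}$ by $A(x_1)=\eta$, and let $s_1$ be the first time at which $|\ga|=r_1$. Since $\int(A-m)\,dx\le1$, \eqref{e-g} gives $\int Ag\le2\eps F$. Hence
\begin{equation}\label{e-tail}
\max g+\int_{x_1}^\infty g=O(\eps F/\eta)=o(F).
\end{equation}
For $s\le s_1$ and $r=|\ga(s)|$, Lemmas~\ref{l-len} and~\ref{l-bend} give $\Theta=O(\eta)$ and
\begin{equation}\label{e-inner}
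s=(1+o(1))rg,\qquad d\nu\ge(1-o(1))g\,dx,\qquad\nu[0,s]=(1+o(1))\int_{-\infty}^xg .
\end{equation}
Moreover $\nu[0,\infty)\le\int(M/r)\,dx\le(1+o(1))F$, by \eqref{e-up}, \eqref{e-avg} and \eqref{e-tail}. Thus $\nu[s_1,\infty)=o(F)$ and $p_\ga=(1+o(1))F$.

The quantity $F$ does not depend on the ray. So a ray $\tilde\ga$ with initial direction $e^{i\varphi}$, $|\varphi|\le\pi$, has $p_{\tilde\ga}=(e^{-i\varphi}+o(1))F$. We shall choose $v=1+O(\eps)$. Then $\re(vp_\ga)>0$, and $\re(vp_\ga)>\re(vp_{\tilde\ga})$ whenever $|\varphi|\ge\beta$, provided that $\beta=\beta_k$ tends to $0$ slowly enough. Fix such a $\beta\ge\eps$ and from now on take $\eta=\sqrt\beta$. It remains to treat $|\varphi|<\beta$.

{\em Step 2: the choice of $v$.} Write $\theta=\arg\ga$ and put
$$\theta_\pm=\frac1{\nu[0,s_1]}\Big(\int_0^{s_1}\Theta_\pm\,d\nu+\int_{s_1}^\infty(\pm\sin\theta)_+\,d\nu\Big).$$
By Lemma~\ref{l-int}, $\theta_++\theta_-\le(6.26+o(1))\eps$. The functions $\Theta_\pm$ increase, so $\int_0^b(\pm\sin\theta)_+d\nu\le\theta_\pm\,\nu[0,b]$ for every $b>0$. By Step 1 the $\nu$-mean of $\cos\theta$ on $[0,b]$ is $1-o(1)$. Take $v=e^{i(\theta_+-\theta_-)/2}$ and $f(z)=-\im(v/z)$. Then for every $b>0$,
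\begin{equation}\label{e-ray}
\Big|\int_0^bf(\ga(s))\,ds\Big|\le(3.13+o(1))\eps\,\nu[0,b],\qquad\int_0^b|f(\ga(s))|\,ds=O(\eps)\,\nu[0,b].
\end{equation}

{\em Step 3: a thin sector.} By symmetry assume $0<\varphi<\beta$. Let $\Sigma$ be the open sector running counterclockwise from $\ga$ to $\tilde\ga$. Stokes' theorem gives $p_\ga-p_{\tilde\ga}=2\pi i\int_\Sigma d\mu/z$, so we must show that
\begin{equation}\label{e-goal}
\int_\Sigma f\,d\mu>0 .
\end{equation}

Rays from a point of $\Sigma$ stay in $\Sigma$, and by (R3) their directions differ by $O(\beta)$. Hence $u$ has no local extremum in $\Sigma$, and for $s>0$ the level set $\{u=s\}\cap\overline\Sigma$ is a polygonal arc $\ell_s$ from $\ga(s)$ to $\tilde\ga(s)$. By the observation after Lemma~\ref{l-crit}, exactly one edge of $\su\mu$ descends from each point of $\Sigma\cap\su\mu$. So this set is a tree rooted at $0$ that contains the poles in $\Sigma$.

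By (R3), an edge with $N\ge1$ poles above it in the tree makes the angle $\pi N\eps$ with the rays leaving it. On this edge $d\mu=\pi^{-1}\tan(\pi N\eps)\,du$. As $s$ grows, the edge lengthens each of the two adjacent sides of $\ell_s$ at the rate $\tan(\pi N\eps)$. This has three consequences.
\begin{itemize}
\item[(a)] The image of $\mu|_\Sigma$ under $u$ has density $(1+o(1))\,\eps\,\#\{\ze\in\calZ(Q)\cap\Sigma:u(\ze)>s\}$.
\item[(b)] The flat length of $\ell_s$ is $O(\beta s)$.
\item[(c)] The initial piece of $\ell_s$ of flat length $\pi\eps s$ does not meet $\su\mu$.
\end{itemize}

{\em Step 4: comparison along level arcs.} Let $z\in\ell_s\cap\su\mu$. We bound $f(z)-f(\ga(s))$ from below, ignoring the finitely many levels of poles.

First let $s\le s_1$ and $r=|\ga(s)|$. By (b), \eqref{e-inner} and $|\om/dz|\ge g/4$, the arc $\ell_s$ stays within the Euclidean distance $O(\beta r)$ of $\ga(s)$. Its corners turn by $O(\beta)$ in total. Since $\av{\min(1,y)}=O(\eta)$, the argument of Lemma~\ref{l-bend} shows that its direction oscillates by $O(\eta)$. It starts perpendicularly to $\ga$, so its direction is $i+o(1)$. Thus $f$ increases along $\ell_s$ at the Euclidean rate $(1+o(1))/r^2$, and $f(z)\ge f(\ga(s))$.

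Suppose in addition that $|\log y|\ge\eta$ for all poles. Within the distance $4\eps r$ of $\ga(s)$ we then have $|\om/dz|\le g\exp O(\eta\log(1/\eta))=(1+o(1))g$. By (c) and \eqref{e-inner},
$$f(z)\ge f(\ga(s))+(1-o(1))\,\pi\eps/r .$$
The excluded values of $x$ form a set of measure at most $2\eta(k+1)$. By \eqref{e-g} they carry a fraction $O(\eta)$ of each integral $\int_{-\infty}^xg$. By \eqref{e-inner}, the last inequality therefore holds on a fraction $1-o(1)$ of $\nu[0,b]$, for every $b$.

Now let $s>s_1$ and define $r$ by $M(r)=s$. Then $r\ge r_1/2$, and $\ell_s$ lies in $|z|\ge r$. Since $r^2g$ increases, $|d(1/z)|\le4|\om|/(r^2g)$ on $\ell_s$. By (b), $|f(z)-f(\ga(s))|=O(\beta M/(r^2g))$. After an integration by parts, the integral of this bound over $s>s_1$ is
$$O(\beta)\int_{x_1-1}^\infty\frac{(M/r)^2}g\,dx .$$
By \eqref{e-avg}, $M/r=O\big(\int_0^\infty e^{-\tau}g(x-\tau)\,d\tau\big)$, and here the integrand is at most $g(x)$. Writing the square as a double integral we get
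$$\frac{(M/r)^2}g=O\Big(\int_0^\infty\tau e^{-\tau}g(x-\tau)\,d\tau\Big).$$
By \eqref{e-tail} the total error from $s>s_1$ is $O(\beta\eps F/\eta)=o(\eps)\,\nu[0,s_1]$.

Together with \eqref{e-ray}, these estimates give a function $\psi$ such that $f\ge\psi(s)$ on $\ell_s\cap\su\mu$ and
$$\int_0^b\psi\,ds\ge(\pi-3.13-o(1))\,\eps\,\nu[0,b],\qquad\int_0^b|\psi|\,ds=O(\eps)\,\nu[0,b]$$
for all $b>0$. Take $b=u(\ze)$, sum over the poles $\ze\in\Sigma$ and use (a). This proves \eqref{e-goal} for large $k$.
\end{proof}

From now on $k\ge k_0$ is fixed. Let $\ze\in\calZ(Q)$, and let $v_1,\dots,v_d$ be the unit initial directions of the rays from $\ze$ in the metric $|\om_\ze|$. They differ pairwise by angles at least $2\pi\eps$. By (R1), for $t$ near $\ze$ every ray from $t$ is close to one of these $d$ rays, whose index we call its {\em type}.

\begin{lemma}\label{l-zero}
As $t\to\ze$, a ray $\ga$ of type $i$ satisfies
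$$W_\ga'(t)=\eps|Q'(\ze)|^{-\eps}\big(\bar v_i+o(1)\big)\log\frac1{|t-\ze|}.$$
The points $t$ near $\ze$ having two rays of type $i$ lie on an analytic arc $E_i$ that leaves $\ze$ in the direction $-v_i$.
\end{lemma}

\begin{proof}
In the annulus $L|t-\ze|\le|z-\ze|\le1/L$ we have $\om_t^k=(1+O(1/L))\,dz^k/Q'(\ze)$. The horizontal path $\ga$ therefore has direction $v_i+O(1/L)$ there. The rest of $\ga$ contributes to \eqref{e-der} a quantity that is bounded for fixed $L$. This proves the formula.

Two rays of type $i$ bound a thin sector containing no pole other than $\ze$. By (R3) it contains $\ze$. By Step 3 above, $t$ is joined to $\ze$ by a flat segment bisecting the angle $2\pi\eps$ between the rays. Hence $(\int_t^\ze\om_t)^k<0$. This integral is holomorphic in $t$ with a simple zero at $\ze$, so $t$ lies on one of $k$ analytic arcs with distinct directions at $\ze$.

In the coordinate $w=(z-t)/(\ze-t)$ the rescaled differential tends to $(w/(w-1))^\eps dw$. For the latter, the two geodesics leaving $0$ at the angles $\pm\pi\eps$ from $[0,1]$ are asymptotically parallel to the positive axis. So $\ze-t$ has direction $v_i+o(1)$, which singles out one arc.
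\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
As $t\to\infty$, the metric in the coordinate $w=z/t$ tends to $|(w-1)/w^{k+1}|^\eps|dw|$, whose only ray from $1$ is $[1,\infty)$. Two rays close to it enclose no pole. So by (R3) the ray from $t$ is unique for large $t$, and $\calT_Q$ is compact.

{\em The complement of $\calT_Q$ is connected.} Suppose it has a bounded component $\Omega$. The harmonic function $h$ attains its maximum over $\overline\Omega$ at some $t_0\in\partial\Omega$. We obtain a contradiction by showing that every $t\in\Omega$ near $t_0$ starts a segment in $\Omega$ along which $h$ increases by a fixed amount.

If $Q(t_0)\ne0$, let $\ga$ be the unique maximizer in \eqref{e-max} at $t$. Move from $t$ a fixed small distance in the direction $v$ given by Theorem~\ref{t-conv} at $t_0$. Then $\re W_\ga$ increases at a definite rate and faster than every other $\re W_{\tilde\ga}$, so the segment stays in $\Omega$.

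If $t_0=\ze\in\calZ(Q)$, let $i$ be the type of the ray from $t$. For one of the two directions $v=v_ie^{\pm\sqrt{-1}\,\eps}$, the segment from $t$ of a fixed small length in direction $v$ avoids $E_i\cup\{\ze\}$, except possibly at $t$. At a first point of $\calT_Q$ on it, the ray $\ga$ of type $i$ would tie with a ray $\tilde\ga$ of another type. By Lemma~\ref{l-zero}, $\re(vW_\ga')>\re(vW_{\tilde\ga}')$ there, so $\tilde\ga$ would have been shorter just before. This is impossible. So the segment lies in $\Omega$, and by the same lemma $h$ increases along it at a rate at least $1$.

{\em Proof of} (ii). By \eqref{e-max} and Theorem~\ref{t-conv}, near a point with $d\ge2$ rays $\calT_Q$ is a union of $d$ analytic arcs issuing from that point. For $d=2$ they form one analytic curve. The gradient of $h$ jumps across each arc. Moreover, no $\ze\in\calZ(Q)$ is isolated in $\calT_Q$. Otherwise the initial direction of the unique ray from $t$ would be a continuous $(k+1)$-th root of $Q(t)/|Q(t)|$ in a punctured disc about $\ze$. Hence $\su\si_{_Q}=\calT_Q$, and this set has area zero.

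In Theorem~\ref{t-sh} we have $\tau=z\,\om_t/dz$. Taking $z$ as the variable of integration turns the limit there into $\eps\int_t^\infty\om_t/(z-t)$, which equals $2\partial h/\partial t$ by \eqref{e-der}. So $\si_{_Q}$ has mass one, and every weak-$^*$ limit point of $\mu_{_{Sp_n}}$ has the same Cauchy transform as $\si_{_Q}$ near infinity.

By Theorem~\ref{t-hs} and Lemma~\ref{l-crit}, the zeros of $Sp_n$ accumulate only on $\calT_Q$. The two Cauchy transforms therefore agree on the connected set $\bC\setminus\calT_Q$, hence a.e., and the measures coincide. This proves (ii). The inclusion $\calT_Q\subset\co(\calZ(Q))$ now follows from Theorem~\ref{t-hs}.

{\em Proof of} (i). Off $\calT_Q$ the ray $\ga$ is unique, and $\exp W_\ga$ is a single-valued holomorphic function of modulus $e^h$. Thus every cycle in $\bC\setminus\calT_Q$ encloses an integer $\si_{_Q}$-mass. The total mass is one, so $\calT_Q$ is connected. It contains no Jordan curve, since its complement is connected and dense.

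The set $\calT_Q\setminus\calZ(Q)$ is a locally finite graph without free ends. Each of its edges therefore extends to an arc joining two distinct zeros of $Q$, and there is at most one such arc for each pair. So $\calT_Q$ is a finite tree and its leaves lie in $\calZ(Q)$.

{\em Proof of} (iii). If there is only one ray from $\ze$, then $\calT_Q\subset E_1\cup\{\ze\}$ near $\ze$ by Lemma~\ref{l-zero}, so $\ze$ is a leaf. Uniqueness of the ray is an open condition on $Q$, since distinct rays form an angle at least $2\pi\eps$. The metric $|\om_\ze|$ depends only on the other $k$ zeros. When these are fixed, uniqueness holds at every point where the Lipschitz function $u_\ze$ is differentiable, hence for almost every position of $\ze$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-1}]
The measure $\si_{_Q}$ has no atoms, because $h$ is continuous. The first assertion thus follows from Theorem~\ref{t-main}, Theorem~\ref{t-hs} and Lemma~\ref{l-crit}. For the second take $\dd=Q\,d^k/dz^k+Q'\,d^{k-1}/dz^{k-1}$. Let $t$ be a zero of $Sp_n$ and $S$ its Heine-Stieltjes polynomial. For convex $f$, \cite[Theorem 4]{Bo} gives
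$$f(t)+k\int f\,d\mu_{_S}\le\sum_{\ze\in\calZ(Q)}f(\ze)+O(1/n).$$
Average over $t$ and let $n\to\infty$.
\end{proof}

\section{Further Results and Related Problems}\label{s4}

\subsection*{1.}
The size of $k$ was used only to prove Theorem~\ref{t-conv}. So Theorem~\ref{t-main} and Corollary~\ref{cor-1} hold for every $k\ge3$ and every $Q$ for which the conclusion of Theorem~\ref{t-conv} is true. Our argument spends almost all of the gap between $6.26$ and $2\pi$ on error terms, and it would yield only a very large $k_0$.

\begin{problem}
Prove Theorem~\ref{t-conv} for all $k\ge3$. Can the constant $6.26$ in the bound for $\theta_++\theta_-$ be replaced by $\pi$?
\end{problem}

\subsection*{2.}
For Fuchs index $r\ge2$ the analog of $\calT_Q$ is the set of monic polynomials $V$ of degree $r$ for which $V/Q$ is a.e.~the $k$-th power of the Cauchy transform of a compactly supported probability measure. When $r=1$, the absence of cycles means that this set is polynomially convex.

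\begin{problem}
For which $k\ge3$ and $r\ge2$ is this subset of $\bC^r$ polynomially convex for all $Q$?
\end{problem}

\end{document}
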